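\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cE}{\ensuremath{(\mathrm{E})}}
\newcommand{\Sm}[1]{\ensuremath{(\mathrm{S}_{#1})}}
\newcommand{\W}[1]{\ensuremath{(\mathrm{W}_{#1})}}
\newcommand{\HR}[1]{\ensuremath{(\mathrm{HR}_{#1})}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[H\"older regularity estimates for L\'evy processes]{A characterization of L\'evy processes with scale invariant H\"older regularity estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

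\begin{abstract}
We give necessary and sufficient conditions, in terms of the L\'evy triplet, for the bounded harmonic functions of a L\'evy process in $\R^d$ to satisfy a scale invariant H\"older estimate, and we determine all admissible exponents. No symmetry, absolute continuity or scaling is assumed. We also show that the scale invariant Harnack inequality does not imply the H\"older estimate, and we identify the missing condition.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $X=(X_t,\P_x)_{t\geq 0,x\in\R^d}$ is an arbitrary non-constant L\'evy process in $\R^d$, $d\geq 1$. Thus $\E_0e^{i\xi\cdot X_t}=e^{-t\Phi(\xi)}$, where
\[
\Phi(\xi)=\xi\cdot A\xi-ib\cdot\xi+\int_{\R^d}\left(1-e^{i\xi\cdot z}+i\xi\cdot z1_{\{|z|<1\}}\right)\Pi(dz).
\]
Our goal is to decide from the triplet $(A,b,\Pi)$ whether every bounded function $h$ that is harmonic in a ball $B(x_0,r)$ satisfies
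\begin{equation}\label{eq:hoelder}
|h(x)-h(y)|\leq C\|h\|_\infty r^{-\beta}|x-y|^\beta,\qquad x,y\in B(x_0,r/4),
\end{equation}
with $C$ and $\beta\in(0,1)$ independent of $h$ and of the ball.

For stable-like processes, (\ref{eq:hoelder}) and the Harnack inequality are due to Bass and Levin \cite{BL}. Mimica \cite{Mi1} proved both for the process with $\Phi(\xi)=|\xi|^2/\ln(1+|\xi|^2)-1$, $d\geq3$, and drew attention to the problem of how the two properties are related. The known results for L\'evy processes rely on one of two mechanisms.

The first is a high intensity of small jumps, that is, polynomial growth of $\Phi$. Grzywny \cite{Gr} treated isotropic unimodal processes under a weak lower scaling condition. Anisotropic stable processes are studied in \cite{Sz,RS,DRSV}, symmetric processes with $\Phi(\xi)$ comparable to $|\xi|^\alpha$ in \cite{FR}, and processes with a polynomial gradient bound for the transition density in \cite{Ku}. When $\Phi$ grows slowly, estimates based on the size of the L\'evy measure give weaker moduli of continuity, for instance logarithmic ones (cf. \cite{Mi2,KM,Ha}).

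The second mechanism is regularity of the L\'evy measure. It is used for isotropic unimodal processes by Kulczycki and Ryznar \cite{KR} and by Grzywny and Kwa\'snicki \cite{GK1}, who note that their theorem does not capture the smoothing caused by small jumps (cf. \cite[Remark 1.8]{GK1}). For symmetric operators of a fixed positive order the two effects are added in \cite{FR}. All these results give sufficient conditions within a class of processes. We find a single inequality that measures both effects for every L\'evy process. Together with an ellipticity condition it is sufficient, and also necessary.

We comment briefly on the method. The proofs in \cite{BL,Mi1,Gr} rest on a Krylov--Safonov type hitting estimate. The usual form of this estimate fails for the variance gamma process (cf. \cite{Mi2,KM}), which nevertheless satisfies (\ref{eq:hoelder}). We work instead with one dyadic band of frequencies at a time. On such a band the generator is a convolution with an integrable function. The tails of this function measure the roughness of $\Pi$, while the tails of its convolution inverse measure the roughness of harmonic functions. By a quantitative form of Wiener's lemma \cite{Wi}, the two tails decay at the same polynomial rate. Since inversion is a symmetric operation, this gives both implications, with no loss in the exponent. Wiener's lemma was applied to Liouville theorems for L\'evy operators in \cite{BSS,GK2}, and dyadic decompositions are a standard tool for Schauder estimates (cf. \cite{HWW}).

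For an open set $B$ let $\tau_B=\inf\{t\geq 0\colon X_t\notin B\}$. A bounded Borel function $h$ on $\R^d$ is called \emph{harmonic} in an open set $D$ if $h(x)=\E_xh(X_{\tau_B})$ whenever $B$ is open and bounded, $\overline B\subset D$ and $x\in B$.

For $r>0$ and a unit vector $\theta$ put
\[
H(r)=\sup_{|\xi|\leq 1/r}|\Phi(\xi)|,\qquad H_\theta(r)=\sup_{|s|\leq 1/r}|\Phi(s\theta)|.
\]
Up to factors depending only on $d$, $H$ is Pruitt's function (cf. \cite{Pr} and Lemma \ref{lem:basic})
\begin{equation}\label{eq:pruitt}
p(r)=\frac{\|A\|}{r^2}+\frac{|b_r|}{r}+\int_{\R^d}\Big(1\wedge\frac{|z|^2}{r^2}\Big)\Pi(dz),
\end{equation}
where $b_r=b+\int z(1_{\{|z|<r\}}-1_{\{|z|<1\}})\Pi(dz)$. In the same way $H_\theta$ corresponds to the real process $\theta\cdot X$.

Fix a maximal radius $R\in(0,\infty]$. Our two conditions are the following, where $\gamma>0$.
\begin{itemize}
\item[\cE] There is $c>0$ such that $H_\theta(r)\geq cH(r)$ for all $r<R$ and $|\theta|=1$.
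\item[\Sm{\gamma}] There is $C>0$ such that for $0<4\rho\leq r<R$ and $|y|\leq\rho$,
\[
\int_{|x|>r}\big|\Pi(B(x+y,\rho))-\Pi(B(x,\rho))\big|\,dx\leq C\rho^dH(\rho)\Big(\frac{\rho}{r}\Big)^{\gamma}.
\]
\end{itemize}
Condition \cE{} says that $X$ is comparably active in all directions. It is automatic if $d=1$ or if $X$ is isotropic. A version of it appears in the work of Grzywny and Szczypkowski \cite{GS} on heat kernel bounds. Condition \Sm{\gamma} may hold because $H(\rho)$ is large, because $\Pi$ is smooth, or for different reasons at different scales.

\begin{Thm}[H\"older continuity]\label{tm:main}
The estimate (\ref{eq:hoelder}) holds for some $C>0$, $\beta\in(0,1)$ and all $r<R$ if and only if $X$ satisfies \cE{} and \Sm{\gamma} for some $\gamma>0$.
\end{Thm}

To find the exact exponent we replace the difference of two balls by a smooth function. Write $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$ and $f_\rho(x)=\rho^{-d}f(x/\rho)$. Fix $\eta$ such that $\hat\eta$ is smooth, radial, non-negative, supported in $\{\frac18\leq|\xi|\leq\frac32\}$ and equal to $1$ on
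\[
K=\{\xi\in\R^d\colon \tfrac14\leq|\xi|\leq1\}.
\]
Let $\Delta_yh(x)=h(x+y)-h(x)$. For any $\beta>0$, with $m=\lfloor\beta\rfloor+1$, consider the following statements.
\begin{itemize}
\item[\W{\beta}] There is $C>0$ such that for $0<\rho\leq r<R$,
\[
\int_{|x|>r}\Big|\int_{|z|\geq\rho}\eta_\rho(x-z)\,\Pi(dz)\Big|\,dx\leq CH(\rho)\Big(\frac{\rho}{r}\Big)^{\beta}.
\]
\item[\HR{\beta}] There is $C>0$ such that for $r<R$, $x_0,y\in\R^d$ and every bounded $h$ harmonic in $B(x_0,r)$,
\[
|\Delta_y^mh(x_0)|\leq C\|h\|_\infty r^{-\beta}|y|^\beta.
\]
\end{itemize}
For $\beta<1$ we see, by moving the center of the ball, that \HR{\beta} is equivalent to (\ref{eq:hoelder}). In general it is the scale invariant interior estimate in the H\"older--Zygmund space of order $\beta$. In particular, \HR{1} is a Zygmund estimate; we do not characterize Lipschitz estimates.

\begin{Thm}[Exact exponent]\label{tm:sharp}
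Let $\beta>0$. Then \HR{\beta} holds if and only if \cE{} and \W{\beta} hold. Moreover, \Sm{\beta} implies \W{\beta}. In each implication the constants in the conclusion depend only on $d$, $\beta$, $\eta$ and the constants in the hypothesis.
\end{Thm}

The next result explains why weak lower scaling is so common in the literature. For symmetric processes, no hypothesis that sees only the size of the L\'evy measure can give (\ref{eq:hoelder}) without it.

\begin{Thm}[Bounded perturbations]\label{tm:stab}
Let $X$ be symmetric. The following are equivalent.
\begin{itemize}
\item[(a)] For every even Borel function $a\colon\R^d\to[1,2]$, the process with the triplet $(A,0,a\Pi)$ satisfies \HR{\beta} for some $\beta>0$.
\item[(b)] There are $c,\alpha>0$ such that $\Phi(\xi)\geq c\,(r|\xi|)^\alpha H(r)$ for $r<R$ and $|\xi|\geq1/r$.
\end{itemize}
\end{Thm}

Finally we return to the problem mentioned in \cite{Mi1}. The \emph{scale invariant Harnack inequality} is said to hold if there is $C>0$ such that $h(x)\leq Ch(y)$ for $x,y\in B(x_0,r/6)$, whenever $r<R$ and $h$ is non-negative and bounded on $\R^d$ and harmonic in $B(x_0,r)$. It does not follow from (\ref{eq:hoelder}) (cf. \cite{BC}). Under an additional scaling property it implies H\"older continuity with respect to a suitable metric (cf. \cite{Ha}).

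\begin{Thm}[Harnack inequality]\label{tm:harnack}\
\begin{itemize}
\item[(a)] The scale invariant Harnack inequality implies \cE{}. Hence, when it holds, \HR{\beta} is equivalent to \W{\beta}.
\item[(b)] For $d\geq3$ there is a symmetric L\'evy process, with L\'evy density comparable to that of the variance gamma process, which satisfies the scale invariant Harnack inequality with $R=1$, but satisfies \HR{\beta} for no $\beta>0$ and no $R>0$.
\end{itemize}
\end{Thm}

Section \ref{sect:prep} contains Wiener's lemma, basic facts on harmonic functions and the relations between our conditions. Theorems \ref{tm:main} and \ref{tm:sharp} are proved in Section \ref{sect:reg}. Examples and the proof of Theorem \ref{tm:stab} follow in Section \ref{sect:ex}, and Theorem \ref{tm:harnack} is proved in Section \ref{sect:hi}.

\section{Preparatory results}\label{sect:prep}

In Sections \ref{sect:prep} and \ref{sect:reg}, constants depend only on $d$, the exponents, the fixed auxiliary functions and the constants in the conditions being assumed. They do not otherwise depend on $X$ or $R$. The value of $C$ may change from line to line.

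Let $C_b^\infty$ be the class of smooth functions that are bounded together with all their derivatives. For $v\in C_b^\infty$ the generator of $X$ is
\[
\cL v(x)=\sum_{j,k}A_{jk}\partial_j\partial_kv(x)+b\cdot\nabla v(x)+\int\big(\Delta_zv(x)-z\cdot\nabla v(x)1_{\{|z|<1\}}\big)\Pi(dz).
\]
It commutes with convolutions and multiplies $e^{i\xi\cdot x}$ by $-\Phi(\xi)$. For stopping times with $\E_x\tau<\infty$ we have Dynkin's formula
\begin{equation}\label{eq:dynkin}
\E_xv(X_\tau)-v(x)=\E_x\int_0^\tau\cL v(X_t)\,dt.
\end{equation}
Recall that $|\Phi(-\xi)|=|\Phi(\xi)|$ and (cf. \cite[Proposition 7.15]{BF})
\begin{equation}\label{eq:subadd}
|\Phi(\xi+\zeta)|^{1/2}\leq|\Phi(\xi)|^{1/2}+|\Phi(\zeta)|^{1/2}.
\end{equation}
Consequently
\begin{equation}\label{eq:doubling}
H(r)\leq H(\rho)\leq4(r/\rho)^2H(r),\qquad 0<\rho\leq r,
\end{equation}
and the same is true for $H_\theta$. Since $\Phi\not\equiv0$, the function $H$ is strictly positive.

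For $\rho>0$ the process $\rho^{-1}X_{t/H(\rho)}$ has the exponent $\Phi(\xi/\rho)/H(\rho)$. Its harmonic functions are the functions $h(\rho\,\cdot)$ with $h$ harmonic for $X$. Each of \cE{}, \Sm{\gamma}, \W{\beta}, \HR{\beta} passes to this process with the same constant and with $R/\rho$ in place of $R$. Thus, to prove a statement at the scale $\rho$, we may assume that
\[
\rho=1\quad\text{and}\quad H(1)=1.
\]
We refer to this step as \emph{normalization}, and we keep the letter $R$ for the new maximal radius.

The first lemma is standard.

\begin{Lem}\label{lem:basic}
Let $r>0$.
\begin{itemize}
\item[(a)] $C^{-1}p(r)\leq H(r)\leq2p(r)$, where $p$ is given by (\ref{eq:pruitt}).
\item[(b)] $\E_x\tau_{B(0,r)}\leq4/H(r)$ for all $x\in\R^d$.
\item[(c)] For $v\in C_b^\infty$ the function $h(x)=\E_xv(X_{\tau_{B(0,r)}})$ is harmonic in $B(0,r)$, and
\[
\|h-v\|_\infty\leq\frac{4}{H(r)}\sup_{B(0,r)}|\cL v|.
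\]
\end{itemize}
\end{Lem}

\begin{proof}
(a) We may assume that $r=1$. The upper bound follows from Taylor's formula. Averaging $\operatorname{Re}\Phi$ over the unit ball gives $\|A\|+\int(1\wedge|z|^2)\Pi(dz)\leq CH(1)$. Finally, $|b\cdot\xi|\leq|\operatorname{Im}\Phi(\xi)|+\int(1\wedge|z|^2)\Pi(dz)$ for $|\xi|\leq1$.

(b) Let $|\xi|\leq1/r$. Apply (\ref{eq:dynkin}) to $e^{i\xi\cdot x}$ and $\tau_{B(0,r)}\wedge t$. Since $\cos(\xi\cdot x)\geq\frac12$ on $B(0,r)$, we get $\frac12|\Phi(\xi)|\,\E_x[\tau_{B(0,r)}\wedge t]\leq2$. Let $t\to\infty$ and take the supremum over $\xi$.

(c) This follows from the strong Markov property, (\ref{eq:dynkin}) and (b).
\end{proof}

For $f\in L^1(\R^d)$ and $t,T\geq0$ set
\[
\sigma(f,t)=\int_{|x|>t}|f(x)|\,dx,\qquad [f]_{\beta,T}=\sup_{0\leq t\leq T}(1+t)^\beta\sigma(f,t).
\]
Note that $\|f\|_1\leq[f]_{\beta,T}\leq(1+T)^\beta\|f\|_1$. If a sum of $n$ vectors is longer than $t$, then one of them is longer than $t/n$. Therefore
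\begin{gather}
\sigma(f*g,t)\leq\sigma(f,t/2)\|g\|_1+\|f\|_1\sigma(g,t/2),\label{eq:tail}\\
[f*g]_{\beta,T}\leq2^{1+\beta}[f]_{\beta,T}[g]_{\beta,T},\qquad
[f^{*n}]_{\beta,T}\leq n^{1+\beta}\|f\|_1^{n-1}[f]_{\beta,T}.\label{eq:algebra}
\end{gather}

Suppose that $H(1)=1$ and let
\[
Jf(x)=\int_{|z|\geq1}f(x+z)\,\Pi(dz).
\]
The operator $J$ commutes with convolutions. By Lemma \ref{lem:basic} (a) and Taylor's formula,
\begin{equation}\label{eq:J}
\|Jf\|_1\leq C\|f\|_1,\qquad|\cL f(x)-Jf(x)|\leq C\max_{|\alpha|\leq2}\sup_{|y-x|\leq1}|\partial^\alpha f(y)|,
\end{equation}
for $f\in L^1(\R^d)$ and $f\in C_b^\infty$ respectively. So for a Schwartz function $f$ we have $\cL f\in L^1(\R^d)$ and $\widehat{\cL f}=-\Phi\hat f$, and $\cL f-Jf$ decreases rapidly, uniformly in the process. Since $\eta$ is even, the left-hand side of \W{\beta} for $\rho=1$ equals $\sigma(J\eta,r)$. Hence \W{\beta} is equivalent to the statement that, after normalization at any scale,
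\begin{equation}\label{eq:W}
[\cL\eta]_{\beta,T}\leq C\qquad\text{for all }T<R.
\end{equation}

Let $\cS_0$ be the class of functions $\omega$ with $\hat\omega\in C_c^\infty(\R^d\setminus\{0\})$. The classical lemma of Wiener \cite{Wi} states that if $f\in L^1(\R^d)$ and $\hat f$ has no zeros on a compact set, then $1/\hat f$ agrees on this set with the Fourier transform of an integrable function. We need the following uniform version, which is proved by Wiener's localization argument.

\begin{Lem}\label{lem:wiener}
Let $\beta,\delta,M>0$ and $\omega\in\cS_0$. There are $T_0,C_1\geq1$, depending only on these data and $d$, with the following property. If $T\geq T_0$, $[f]_{\beta,T}\leq M$ and $|\hat f|\geq\delta$ on $\supp\hat\omega$, then the function $\hat\omega/\hat f$, extended by zero outside $\supp\hat\omega$, is the Fourier transform of a function $g$ with $[g]_{\beta,T}\leq C_1$.
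\end{Lem}

Here and below $\varphi$ is a fixed function such that $\hat\varphi$ is smooth, equal to $1$ for $|\xi|\leq\frac12$ and to $0$ for $|\xi|\geq1$. We put $\psi=\varphi-\varphi_2$. Then $\supp\hat\psi\subset K$, so that $\psi=\psi*\eta$.

\begin{proof}
For $a\in\supp\hat\omega$ and $s>0$ define
\[
q^a(x)=-\frac{e^{ia\cdot x}}{\hat f(a)}\int e^{-ia\cdot y}f(y)\big(\varphi_s(x-y)-\varphi_s(x)\big)\,dy.
\]
Splitting the integral at $|y|=T_0\leq T$ we get
\[
\|q^a\|_1\leq\frac M\delta\Big(\frac{T_0}{s}\|\nabla\varphi\|_1+2(1+T_0)^{-\beta}\|\varphi\|_1\Big).
\]
Choose first $T_0$ and then $s$ so that the right-hand side is at most $\frac12$. By (\ref{eq:algebra}) we have $[q^a]_{\beta,T}\leq C$, and then
\begin{equation}\label{eq:neumann}
\sum_{n\geq1}[(q^a)^{*n}]_{\beta,T}\leq C\sum_{n\geq1}n^{1+\beta}2^{1-n}\leq C.
\end{equation}
Moreover, $\widehat{q^a}(\xi)=(1-\hat f(\xi)/\hat f(a))\,\hat\varphi(s(\xi-a))$. Hence
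\[
\hat f=\hat f(a)(1-\widehat{q^a})\qquad\text{on }B(a,1/(2s)).
\]
By a smooth partition of unity, chosen independently of $f$, we write $\omega$ as a finite sum of functions $\omega^j\in\cS_0$ with $\supp\widehat{\omega^j}\subset\supp\hat\omega\cap B(a_j,1/(2s))$ and $a_j\in\supp\hat\omega$. The function
\[
g=\sum_j\frac1{\hat f(a_j)}\Big(\omega^j+\sum_{n\geq1}\omega^j*(q^{a_j})^{*n}\Big)
\]
has the required Fourier transform. The bound follows from (\ref{eq:algebra}) and (\ref{eq:neumann}).
\end{proof}

We turn to harmonic functions.

\begin{Lem}\label{lem:weak}
If $h$ is bounded and harmonic in $B(0,r)$ and $f\in C_c^\infty(B(0,r/4))$, then $(\cL f)*h=0$ on $B(0,r/2)$.
\end{Lem}

\begin{proof}
The function $v=f*h$ belongs to $C_b^\infty$ and $\cL v=(\cL f)*h$. By translation invariance and Fubini's theorem, $v$ is harmonic in $B(0,3r/4)$. For $|x|<r/2$ and $\varepsilon<r/4$, (\ref{eq:dynkin}) gives $\E_x\int_0^{\tau_{B(x,\varepsilon)}}\cL v(X_t)\,dt=0$. Divide by $\E_x\tau_{B(x,\varepsilon)}\in(0,\infty)$, let $\varepsilon\to0$ and use the continuity of $\cL v$.
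\end{proof}

Since $X$ need not have transition densities, estimates valid almost everywhere do not automatically hold everywhere. We handle this by averaging exit distributions over the radius, a device used in \cite{Bo,GK1}.

\begin{Lem}\label{lem:kernel}
For $r>0$ define a Markov kernel $P$ on $\R^d$ by
\[
Pg(x)=\frac4r\int_{r/2}^{3r/4}\E_xg(X_{\tau_{B(0,s)}})\,ds.
\]
If $g$ is bounded and continuous, then $Pg$ is continuous on $\R^d$ and harmonic in $B(0,r/2)$. If $h$ is bounded and harmonic in $B(0,r)$, then $Ph=h$ on $B(0,r/2)$.
\end{Lem}

\begin{proof}
Only the continuity needs a proof; the rest follows from the strong Markov property and the definition. Fix a path of $X$ starting at $0$. By Lemma \ref{lem:basic} (b) we may assume that it is unbounded. Let $\tau(x,s)=\inf\{t\geq0\colon|x+X_t|\geq s\}$. This is non-decreasing in $s$, and
\[
\tau(x,s-\varepsilon)\leq\tau(x',s)\leq\tau(x,s+\varepsilon)\qquad\text{if }|x'-x|\leq\varepsilon.
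\]
Fix $x$. Discard the points of discontinuity of $\tau(x,\cdot)$ and, for each jump time $t$ of the path, the endpoints of the interval $\{s\colon\tau(x,s)=t\}$. This removes countably many values of $s$. For any other $s$ we have $\tau(x',s)\to\tau(x,s)$ as $x'\to x$. Furthermore, either the path is continuous at $\tau(x,s)$, or $\tau(x',s)=\tau(x,s)$ for $x'$ near $x$. In both cases $x'+X_{\tau(x',s)}\to x+X_{\tau(x,s)}$. The claim follows by dominated convergence.
\end{proof}

Condition \cE{} involves only suprema of $|\Phi|$, so it does not prevent $\Phi$ from vanishing at particular frequencies. Together with \W{\beta} it does.

\begin{Prop}\label{prop:symbol}\
\begin{itemize}
\item[(a)] Assume \W{\beta}. If $s>0$, $s\xi,s\xi'\in K$ and $1\leq t<R/s$, then
\begin{equation}\label{eq:osc}
|\Phi(\xi)-\Phi(\xi')|\leq CH(s)\big(ts|\xi-\xi'|+t^{-\beta}\big).
\end{equation}
\item[(b)] Assume \cE{} and \W{\beta}. Then there is $c>0$ such that
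\begin{equation}\label{eq:lower}
|\Phi(\xi)|\geq cH(1/|\xi|)
\end{equation}
for all $|\xi|>1/R$.
\item[(c)] If (\ref{eq:lower}) holds for all $|\xi|>\lambda/R$, where $\lambda\geq1$, then \cE{} holds with the constant $c/(4\lambda^2)$.
\end{itemize}
\end{Prop}

\begin{proof}
(a) Normalize at the scale $s$. On $K$ we have $\Phi=-\widehat{\cL\eta}$, so
\[
|\Phi(\xi)-\Phi(\xi')|\leq t|\xi-\xi'|\,\|\cL\eta\|_1+2\sigma(\cL\eta,t).
\]
Now use (\ref{eq:W}).

(b) Write $\xi=\theta/\rho$ with $|\theta|=1$ and $\rho<R$. Let $n\geq2$ be an integer such that
\begin{equation}\label{eq:small}
|\Phi(\xi)|\leq\frac{H(\rho)}{16n^2}.
\end{equation}
It suffices to show that $n$ is bounded by a constant. Put $s=\rho/(2n)$. Every vector $u\theta$ with $|u|\leq1/s$ is of the form $k\xi+\zeta$ with an integer $|k|\leq2n$ and $|\zeta|\leq1/\rho$. By (\ref{eq:subadd}) and (\ref{eq:small}), $H_\theta(s)\leq\frac94H(\rho)$. Thus \cE{} gives $H(s)\leq CH(\rho)$.

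Choose $\zeta$ with $|\zeta|\leq1/\rho$ and $|\Phi(\zeta)|=H(\rho)$. Both $sn\xi$ and $s(n\xi+\zeta)$ lie in $K$. By (\ref{eq:osc}) with $t=\sqrt n$,
\[
|\Phi(n\xi+\zeta)-\Phi(n\xi)|\leq\varepsilon_nH(\rho),\qquad\varepsilon_n=C(n^{-1/2}+n^{-\beta/2}).
\]
Using (\ref{eq:subadd}) and (\ref{eq:small}) again, we obtain
\begin{align*}
H(\rho)^{1/2}&\leq|\Phi(n\xi+\zeta)|^{1/2}+|\Phi(n\xi)|^{1/2}\\
&\leq2n|\Phi(\xi)|^{1/2}+\varepsilon_n^{1/2}H(\rho)^{1/2}\leq\big(\tfrac12+\varepsilon_n^{1/2}\big)H(\rho)^{1/2}.
\end{align*}
Hence $\varepsilon_n\geq\frac14$, which bounds $n$.

(c) For $r<R$, (\ref{eq:doubling}) gives
\[
4\lambda^2H_\theta(r)\geq H_\theta(r/\lambda)\geq|\Phi(\lambda\theta/r)|\geq cH(r/\lambda)\geq cH(r).\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:SW}
\Sm{\gamma} implies \W{\gamma}. Conversely, \W{\beta} implies \Sm{\gamma} with $\gamma=\beta/(4+\beta)$.
\end{Prop}

\begin{proof}
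Normalize at the scale $\rho$ and let $F^y=1_{B(y,1)}-1_{B(0,1)}$, $|y|\leq1$. For $r\geq4$ the left-hand side of \Sm{\gamma} equals $\sigma(JF^y,r)$.

Assume \Sm{\gamma}. By (\ref{eq:J}), $[JF^y]_{\gamma,T}\leq C$ for $T<R$. Let $e_1,\dots,e_d$ be the standard basis. The Fourier transform of $1_{B(0,1)}$ is positive for $|\xi|<\pi/2$. So the smooth functions $\widehat{F^{e_j}}(\xi)=(e^{-i\xi_j}-1)\widehat{1_{B(0,1)}}(\xi)$ have no common zero on $\supp\hat\eta$. It follows that $\eta=\sum_j\omega^j*F^{e_j}$ with $\omega^j\in\cS_0$. Then $J\eta=\sum_j\omega^j*JF^{e_j}$, and (\ref{eq:algebra}) gives \W{\gamma}.

Assume \W{\beta} and let $\gamma=\beta/(4+\beta)$, $F=F^y$, $4\leq r<R$. By (\ref{eq:J}) we may suppose that $r^{1-\gamma}\geq8$. Choose $M=2^N$ with $M\leq r^\gamma<2M$, so that $r\geq8M$. Write
\[
F=(F-F*\varphi_{1/M})+F*\varphi_M+\sum_{j=-N}^{N-1}F*\psi_{2^j}.
\]
The first term has $L^1$ norm at most $C/M$, because $\|\Delta_zF\|_1\leq C|z|$. So does the second, because $F$ has integral zero and vanishes outside $B(0,2)$.

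Let $1/M\leq s\leq M$. The restrictions of $\Pi$ to $\{|z|\geq1\}$ and to $\{|z|\geq s\}$ differ by a measure carried by $\{1/M\leq|z|\leq M\}$. Its mass is at most $CH(1/M)\leq CM^2$. Hence \W{\beta} at the scale $s$ gives
\[
\sigma(J\eta_s,r/2)\leq CH(s)(s/r)^\beta+CM^2\sigma(\eta_s,r/4)\leq CM^{2+\beta}r^{-\beta}.
\]
We also have $\sigma(F*\psi_s,r/2)\leq C\sigma(\psi_s,r/4)\leq CM^\beta r^{-\beta}$. Since $J(F*\psi_s)=(F*\psi_s)*J\eta_s$, it follows from (\ref{eq:tail}) and (\ref{eq:J}) that $\sigma(J(F*\psi_s),r)\leq CM^{2+\beta}r^{-\beta}$. There are $2N\leq2M$ such terms, and therefore
\[
\sigma(JF,r)\leq CM^{-1}+CM^{3+\beta}r^{-\beta}\leq Cr^{-\gamma}.\qedhere
\]
\end{proof}

\section{Regularity}\label{sect:reg}

We first estimate a harmonic function on a single band of frequencies.

\begin{Prop}\label{prop:band}
Assume \cE{} and \W{\beta}, and let $\omega\in\cS_0$ satisfy $\supp\hat\omega\subset K$. There is $C_2>0$ such that for all $\rho>0$, $r<R$ and all bounded $h$ harmonic in $B(x_0,r)$,
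\[
|\omega_\rho*h(x_0)|\leq C_2\|h\|_\infty(\rho/r)^\beta.
\]
\end{Prop}

\begin{proof}
Normalize at the scale $\rho$ and assume that $x_0=0$ and $\|h\|_\infty\leq1$. The claim is trivial if $r$ is bounded by a constant, so let $r\geq4$. Then $R>4$, and Proposition \ref{prop:symbol} (b) and (\ref{eq:doubling}) show that $|\Phi|\geq c/64$ on $K$.

Let $k=\cL\eta$. We have $\hat k=-\Phi$ on $K$, and $[k]_{\beta,r}\leq C$ by (\ref{eq:W}). We may also assume that $r\geq T_0$, and then Lemma \ref{lem:wiener} provides $g$ such that
\[
\omega=g*k,\qquad[g]_{\beta,r}\leq C.
\]
Fix $\chi\in C_c^\infty(B(0,\frac14))$ equal to $1$ on $B(0,\frac18)$ and put $f(x)=\eta(x)\chi(x/r)$. The function $\eta-f$ vanishes on $B(0,r/8)$. It decreases rapidly together with its derivatives, uniformly in $r$. Thus $\|\cL(\eta-f)\|_1\leq Cr^{-\beta}$ by (\ref{eq:J}). By Lemma \ref{lem:weak},
\[
|k*h(x)|=|(\cL(\eta-f))*h(x)|\leq Cr^{-\beta}\qquad\text{for }|x|<r/2.
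\]
For all other $x$ we use $|k*h(x)|\leq\|k\|_1\leq C$. Consequently
\[
|\omega*h(0)|=|g*(k*h)(0)|\leq Cr^{-\beta}\|g\|_1+C\sigma(g,r/2)\leq Cr^{-\beta}.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{tm:sharp}.} The assertion about \Sm{\beta} is contained in Proposition \ref{prop:SW}.

\emph{Sufficiency.} Assume \cE{} and \W{\beta}. Let $h$ be harmonic in $B(0,r)$, $r<R$, with $\|h\|_\infty\leq1$. We may suppose that $m|y|<r/2$, since otherwise the estimate is trivial.

Suppose first that $h$ is continuous. With $\rho_j=2^{-j}r$ and $h^j=\psi_{\rho_j}*h$ we have, at every point,
\[
h=\varphi_r*h+\sum_{j\geq1}h^j.
\]
Apply Proposition \ref{prop:band} to $\omega=\partial^\alpha\psi$ and the balls $B(x,r/2)$. This gives
\[
|\partial^\alpha h^j(x)|\leq C\rho_j^{-|\alpha|}2^{-j\beta},\qquad|x|<r/2,\ |\alpha|\leq m.
\]
The derivatives of order $m$ of $\varphi_r*h$ are bounded by $Cr^{-m}$. Since $0<\beta<m$, we obtain
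\[
|\Delta_y^mh(0)|\leq C\Big(\frac{|y|}r\Big)^m+C\sum_{j\geq1}2^{-j\beta}\Big(1\wedge\frac{2^j|y|}{r}\Big)^m\leq C\Big(\frac{|y|}r\Big)^\beta.
\]

Now let $h$ be only Borel, and let $P$ be the kernel from Lemma \ref{lem:kernel}. Consider the signed measure
\[
\mu=\sum_{k=0}^m(-1)^{m-k}\binom mkP(ky,\cdot).
\]
For bounded continuous $g$, the case already proved applies to $Pg$ in $B(0,r/2)$ and yields
\[
\Big|\int g\,d\mu\Big|=|\Delta_y^mPg(0)|\leq C\|g\|_\infty(|y|/r)^\beta.
\]
So the total variation of $\mu$ is at most $C(|y|/r)^\beta$. Since $h=Ph$ on $B(0,r/2)$, we have $\Delta_y^mh(0)=\int h\,d\mu$, and \HR{\beta} follows.

\emph{Necessity.} Assume \HR{\beta} and normalize at an arbitrary scale. Fix $\kappa,\omega\in\cS_0$ such that $\hat\kappa=1$ on $\supp\hat\eta$ and $\hat\omega=1$ on $\supp\hat\kappa$.

\emph{Step 1: a local inequality.} Fix $\varepsilon>0$ so small that the functions $e^{i\varepsilon\xi_j}-1$, $1\leq j\leq d$, have no common zero on $\supp\hat\omega$. Then $\omega=\sum_j\Delta^m_{\varepsilon e_j}\omega^j$ with $\omega^j\in\cS_0$. If $h$ is bounded and harmonic in $B(0,r)$, $1\leq r<R$, then
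\[
|\omega*h(0)|\leq\sum_j\int|\omega^j(-x)|\,|\Delta^m_{\varepsilon e_j}h(x)|\,dx\leq Cr^{-\beta}\|h\|_\infty.
\]
Here we used \HR{\beta} in $B(x,r/2)$ for $|x|<r/2$, and the decay of $\omega^j$ for $|x|\geq r/2$. Combining this with Lemma \ref{lem:basic} (c) and $H(r)\geq1/(4r^2)$, we find $c_1>0$ such that
\begin{equation}\label{eq:local}
|\omega*v(0)|\leq c_1r^{-\beta}\|v\|_\infty+c_1r^2\sup_{B(0,r)}|\cL v|
\end{equation}
for $1\leq r<R$ and all complex-valued $v\in C_b^\infty$.

\emph{Step 2: ellipticity.} Fix $r_0\geq1$ with $c_1r_0^{-\beta}\leq\frac12$. If $R\leq r_0$, then (\ref{eq:W}) follows from (\ref{eq:J}). So assume from now on that $R>r_0$. Applying (\ref{eq:local}) with $r=r_0$ to all translates of $v$, we get
\begin{equation}\label{eq:global}
\|v\|_\infty\leq c_2\|\cL v\|_\infty\qquad\text{if }v\in C_b^\infty\text{ and }\omega*v=v,
\end{equation}
where $c_2=2c_1r_0^2$. The choice $v(x)=e^{i\xi\cdot x}$ shows that $|\Phi|\geq1/c_2$ on $\supp\hat\kappa$, and in particular on the unit sphere. For the original process this says that (\ref{eq:lower}) holds for $|\xi|>r_0/R$. By Proposition \ref{prop:symbol} (c) we obtain \cE{}.

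\emph{Step 3: the tails of the inverse.} The function $\cL\omega$ is integrable and its Fourier transform equals $-\Phi$ on $\supp\hat\kappa$. By the classical lemma of Wiener there is $f\in L^1(\R^d)$ with $\hat f=-\hat\kappa/\Phi$ on $\supp\hat\kappa$ and $\hat f=0$ elsewhere. Comparing Fourier transforms, we see that $\omega*f=f$ and $(\cL\omega)*f=\kappa$.

Let $w$ be a Borel function with $|w|\leq1$ and put $v=f*w$. Then $v=\omega*v\in C_b^\infty$ and $\cL v=\kappa*w$. By (\ref{eq:global}), $\|v\|_\infty\leq c_2\|\kappa\|_1$. Since $w$ is arbitrary, $\|f\|_1\leq C$.

Suppose in addition that $w$ vanishes on $B(0,2r)$, where $1\leq r<R$. Then $|\cL v|\leq\sigma(\kappa,r)\leq Cr^{-\beta-2}$ on $B(0,r)$, and (\ref{eq:local}) gives $|f*w(0)|\leq Cr^{-\beta}$. Taking the supremum over such $w$, we get $\sigma(f,2r)\leq Cr^{-\beta}$. We have shown that
\[
[f]_{\beta,T}\leq C\qquad\text{for all }T<R.
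\]

\emph{Step 4: inverting once more.} On $\supp\hat\eta$ we have
\[
|\hat f|=\frac1{|\Phi|}\geq\frac1{H(1/2)}\geq\frac1{16},\qquad\frac{\hat\eta}{\hat f}=-\Phi\hat\eta=\widehat{\cL\eta}.
\]
Lemma \ref{lem:wiener}, applied to $f$ and $\eta$, gives $[\cL\eta]_{\beta,T}\leq C$ for $T_0\leq T<R$. For $T<T_0$ this bound follows from (\ref{eq:J}). Thus (\ref{eq:W}) holds at every scale, which is \W{\beta}.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{tm:main}.} If (\ref{eq:hoelder}) holds, then Theorem \ref{tm:sharp} gives \cE{} and \W{\beta}, and Proposition \ref{prop:SW} gives \Sm{\gamma} with $\gamma=\beta/(4+\beta)$. Conversely, \Sm{\gamma} implies \Sm{\beta} for every $\beta\leq\gamma$. So by Theorem \ref{tm:sharp}, \cE{} and \Sm{\gamma} imply (\ref{eq:hoelder}) for every $\beta\in(0,1)$ with $\beta\leq\gamma$.
\qed

\section{Examples and bounded perturbations}\label{sect:ex}

\begin{Ex}[Weak lower scaling]\label{ex:scaling}
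Suppose that
\begin{equation}\label{eq:wls}
H(r)\leq C(\rho/r)^\alpha H(\rho),\qquad0<\rho\leq r<R.
\end{equation}
By Fubini's theorem, the left-hand side of \Sm{\alpha} is at most $C\rho^d\Pi(|z|\geq r/2)\leq C\rho^dH(r)$. So \Sm{\alpha} holds, and \HR{\alpha} is equivalent to \cE{}. This allows any drift, Gaussian part and L\'evy measure. In particular, every real or isotropic L\'evy process with (\ref{eq:wls}) satisfies \HR{\alpha}.
\end{Ex}

\begin{Ex}[Isotropic unimodal processes]
Let $X$ be isotropic with a radially non-increasing L\'evy density. Then $\Pi$ is a mixture of Lebesgue measures on balls $B(0,t)$. For one such measure $\pi$, the left-hand side of \Sm{1} vanishes if $t<r/2$. Otherwise it is at most
\[
C\rho^{d+1}t^{d-1}\leq C\rho^d(\rho/r)\,\pi(|z|\geq r/4).
\]
Integrating in $t$ and using $\Pi(|z|\geq r/4)\leq CH(\rho)$, we get \Sm{1}. So (\ref{eq:hoelder}) holds for all $r>0$ and $\beta<1$, with $C=C(d,\beta)$. The scaling assumption in \cite[Theorem 2]{Gr} is therefore not needed.
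\end{Ex}

\begin{Ex}[Subordinate Brownian motions]
Let $\Phi(\xi)=\ell(|\xi|^2)$ for a Bernstein function $\ell$. The inequality $u^ne^{-u}\leq n!(1-e^{-u})$ gives $\lambda^n|\ell^{(n)}(\lambda)|\leq n!\,\ell(\lambda)$. After normalization, each derivative of $\Phi\hat\eta$ is thus bounded independently of $\ell$. Hence (\ref{eq:W}) holds, and so does \HR{\beta}, for all $\beta>0$ with $R=\infty$. This covers the process of \cite{Mi1} and the variance gamma process. Smoothness of harmonic functions in this class is known from \cite{GK1}.
\end{Ex}

\begin{Ex}[Independent coordinates]
Let $d\geq2$ and let the coordinates of $X$ be independent and identically distributed. If they are symmetric $\alpha$-stable, Example \ref{ex:scaling} gives \HR{\alpha}. If they have the exponent $\ln(1+\xi^2)$, then $H(\rho)=O(\ln\frac1\rho)$ as $\rho\to0$. Since $\Pi$ is carried by the axes, for fixed $r$ and $y=\rho e_2$ the left-hand side of \Sm{\gamma} is at least $c\rho^d$ for small $\rho$. So (\ref{eq:hoelder}) fails for every exponent, although each coordinate satisfies it.
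\end{Ex}

\noindent{\bf Proof of Theorem \ref{tm:stab}.} The exponent of the perturbed process lies between $\Phi$ and $2\Phi$. So (b) implies \cE{} and (\ref{eq:wls}) for this process, and (a) follows from Example \ref{ex:scaling}.

Assume (a). On the Banach space of bounded even Borel functions $a\colon\R^d\to\R$ with the supremum norm, define for $n\in\N$
\[
N_n(a)=\sup_{0<\rho\leq r<R}\frac{(r/\rho)^{1/n}}{H(\rho)}\int_{|x|>r}\Big|\int_{|z|\geq\rho}\eta_\rho(x-z)a(z)\,\Pi(dz)\Big|\,dx.
\]
These are lower semicontinuous seminorms, possibly infinite, and they decrease with $n$. By Theorem \ref{tm:sharp}, the closed sets $\{N_n\leq n\}$ cover the ball $\{1\leq a\leq2\}$. By Baire's theorem one of them has an interior point. For this $n$ we have $N_n(a)\leq C\|a\|_\infty$ for all $a$.

Normalize at a scale $\rho$ and let $1\leq r<R$. Use the last bound for the functions $a(z)=\cos(\xi\cdot z)$, together with the identity
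\[
\frac{2}{(2\pi)^d}\int\hat\eta(\xi)\cos(\xi\cdot x)\cos(\xi\cdot z)\,d\xi=\eta(x-z)+\eta(x+z).
\]
We obtain
\[
\int_{|x|>r}\Big|\int_{|z|\geq1}\big(\eta(x-z)^2+\eta(x-z)\eta(x+z)\big)\Pi(dz)\Big|\,dx\leq Cr^{-1/n}.
\]
If $|x|>r$, then $|x-z|>r$ or $|x+z|>r$. So the mixed term contributes at most $C\sigma(\eta,r)\leq C/r$. The square contributes at least $\Pi(|z|>2r)\int_{B(0,1)}\eta^2$, and $\eta(0)>0$. For the original process we conclude that
\[
\Pi(|z|>2r)\leq C(\rho/r)^{1/n}H(\rho),\qquad0<\rho\leq r<R.
\]
Put $s=\sqrt{\rho r}$. Splitting the integral in (\ref{eq:pruitt}) at $|z|=2s$ and recalling that $b_r=0$, we get
\[
H(r)\leq C(s/r)^2H(s)+2\Pi(|z|>2s)\leq C(\rho/r)^{1/(2n)}H(\rho).
\]
Finally, $X$ itself satisfies (\ref{eq:lower}) by Theorem \ref{tm:sharp} and Proposition \ref{prop:symbol} (b). Taking $\rho=1/|\xi|$, we obtain (b) with $\alpha=1/(2n)$.
\qed

\section{Harnack inequality}\label{sect:hi}

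\noindent{\bf Proof of Theorem \ref{tm:harnack}.} (a) Let $r<R$, $|\xi|=12\pi/r$ and $v(x)=1-\cos(\xi\cdot x)$. Then $|\cL v|\leq|\Phi(\xi)|$, $v(0)=0$, and $v(y)=2$ at the point $y=\pi\xi/|\xi|^2\in B(0,r/6)$. The function $h$ from Lemma \ref{lem:basic} (c) is non-negative and harmonic in $B(0,r)$, and $\|h-v\|_\infty\leq\varepsilon:=4|\Phi(\xi)|/H(r)$. By the Harnack inequality,
\[
2-\varepsilon\leq h(y)\leq Ch(0)\leq C\varepsilon.
\]
Hence $\varepsilon\geq2/(C+1)$. In view of (\ref{eq:doubling}), this is (\ref{eq:lower}) for $|\xi|>12\pi/R$. Proposition \ref{prop:symbol} (c) gives \cE{}, and the second assertion follows from Theorem \ref{tm:sharp}.

(b) Let $Y$ be the variance gamma process, with the exponent $\Phi_0(\xi)=\ln(1+|\xi|^2)$. Its L\'evy density $j$ is positive and continuous on $\R^d\setminus\{0\}$. We use the following theorem of Kim and Mimica \cite{KiM}: there is $C>0$ such that for $r<1$, every non-negative function $h$ harmonic for $Y$ in $B(x_0,r)$ satisfies $h(x)\leq Ch(y)$ for $x,y\in B(x_0,r/2)$.

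Take a non-zero, non-negative, even function $\chi\in C_c^\infty(\{2<|z|<3\})$ and set
\[
q(z)=\varepsilon\chi(z)\Big(\sum_{n\geq1}n^{-2}\cos(2^nz_1)-c_1\Big).
\]
Here $c_1\in\R$ is chosen so that $\int q=0$, and then $\varepsilon>0$ so that $|q|\leq j/2$. Let $X$ be the symmetric pure jump process with the L\'evy density $j+q$. Its exponent is $\Phi=\Phi_0-\hat q$.

Let $r<1$ and $B=B(x_0,r/2)$. A jump longer than $2$ from a point of $B$ leaves $B$. So the exit position is determined by the starting point and three independent objects: the process without such jumps, the time of the first such jump, and the value of that jump. The first two have the same laws for $X$ and $Y$, because $\int q=0$. The densities of the third have ratio between $\frac12$ and $\frac32$.

Now let $h\geq0$ be bounded and harmonic for $X$ in $B(x_0,r)$, and let $\tilde h(x)$ be the expected value of $h$ at the exit position of $Y$ from $B$, starting at $x$. By the above, $\frac12\tilde h\leq h\leq\frac32\tilde h$ on $B$. Since $\tilde h$ is non-negative and harmonic for $Y$ in $B$, we get $h(x)\leq3Ch(y)$ for $x,y\in B(x_0,r/4)$. Thus $X$ satisfies the scale invariant Harnack inequality.

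Suppose that $X$ satisfies \HR{\beta} for some $\beta$ and $R$. By Theorem \ref{tm:sharp} it satisfies \W{\beta}. Fix $\zeta$ with $\hat\chi(\zeta)\neq\hat\chi(0)$ and let $\xi_n=2^ne_1$. For large $n$ we may apply (\ref{eq:osc}) with $s=2^{-n-1}$ and $t=2^{n/2}$. Since $H(s)\leq Cn$, this gives
\begin{equation}\label{eq:contra}
|\Phi(\xi_n+\zeta)-\Phi(\xi_n)|\leq Cn\big(2^{-n/2}+2^{-n\beta/2}\big).
\end{equation}
On the other hand, $\Phi_0(\xi_n+\zeta)-\Phi_0(\xi_n)=O(2^{-n})$. The frequencies $0$ and $\pm\xi_k$ other than $\xi_n$ are at distance at least $2^{n-1}$ from $\xi_n$, and $\hat\chi$ decreases rapidly. Therefore
\[
\hat q(\xi_n+\zeta)-\hat q(\xi_n)=\frac{\varepsilon}{2n^2}\big(\hat\chi(\zeta)-\hat\chi(0)\big)+O(2^{-n}).
\]
So the left-hand side of (\ref{eq:contra}) is at least $c\,n^{-2}$ for large $n$, a contradiction.
\qed

\begin{thebibliography}{DRSV}

\bibitem[BC]{BC} R. F. Bass and Z.-Q. Chen, \emph{Regularity of harmonic functions for a class of singular stable-like processes}, Math. Z. \textbf{266} (2010), 489--503.

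\bibitem[BL]{BL} R. F. Bass and D. A. Levin, \emph{Harnack inequalities for jump processes}, Potential Anal. \textbf{17} (2002), 375--388.

\bibitem[BF]{BF} C. Berg and G. Forst, \emph{Potential theory on locally compact abelian groups}, Springer, 1975.

\bibitem[BSS]{BSS} D. Berger, R. L. Schilling and E. Shargorodsky, \emph{The Liouville theorem for a class of Fourier multipliers and its connection to coupling}, arXiv:2211.08929.

\bibitem[Bo]{Bo} K. Bogdan, \emph{The boundary Harnack principle for the fractional Laplacian}, Studia Math. \textbf{123} (1997), 43--80.

\bibitem[DRSV]{DRSV} S. Dipierro, X. Ros-Oton, J. Serra and E. Valdinoci, \emph{Non-symmetric stable operators: regularity theory and integration by parts}, arXiv:2012.04833.

\bibitem[FR]{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{Integro-differential elliptic equations}, Birkh\"auser, 2024.

\bibitem[Gr]{Gr} T. Grzywny, \emph{On Harnack inequality and H\"older regularity for isotropic unimodal L\'evy processes}, Potential Anal. \textbf{41} (2014), 1--29.

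\bibitem[GK1]{GK1} T. Grzywny and M. Kwa\'snicki, \emph{Potential kernels, probabilities of hitting a ball, harmonic functions and the boundary Harnack inequality for unimodal L\'evy processes}, Stochastic Process. Appl. \textbf{128} (2018), 1--38.

\bibitem[GK2]{GK2} T. Grzywny and M. Kwa\'snicki, \emph{Liouville's theorems for L\'evy operators}, arXiv:2301.08540.

\bibitem[GS]{GS} T. Grzywny and K. Szczypkowski, \emph{L\'evy processes: concentration function and heat kernel bounds}, arXiv:1907.00778.

\bibitem[Ha]{Ha} W. Hansen, \emph{Intrinsic H\"older continuity of harmonic functions}, arXiv:1510.05800.

\bibitem[HWW]{HWW} Z. Hao, Z. Wang and M. Wu, \emph{Schauder's estimates for nonlocal equations with singular L\'evy measures}, arXiv:2002.09887.

\bibitem[KM]{KM} M. Kassmann and A. Mimica, \emph{Intrinsic scaling properties for nonlocal operators}, J. Eur. Math. Soc. \textbf{19} (2017), 983--1011.

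\bibitem[KiM]{KiM} P. Kim and A. Mimica, \emph{Harnack inequalities for subordinate Brownian motions}, Electron. J. Probab. \textbf{17} (2012), no. 37.

\bibitem[Ku]{Ku} F. K\"uhn, \emph{Interior Schauder estimates for elliptic equations associated with L\'evy operators}, arXiv:2004.03210.

\bibitem[KR]{KR} T. Kulczycki and M. Ryznar, \emph{Gradient estimates of harmonic functions and transition densities for L\'evy processes}, Trans. Amer. Math. Soc. \textbf{368} (2016), 281--318.

\bibitem[Mi1]{Mi1} A. Mimica, \emph{Harnack inequality and H\"older regularity estimates for a L\'evy process with small jumps of high intensity}, J. Theoret. Probab. \textbf{26} (2013), 329--348.

\bibitem[Mi2]{Mi2} A. Mimica, \emph{On harmonic functions of symmetric L\'evy processes}, arXiv:1109.3676.

\bibitem[Pr]{Pr} W. E. Pruitt, \emph{The growth of random walks and L\'evy processes}, Ann. Probab. \textbf{9} (1981), 948--956.

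\bibitem[RS]{RS} X. Ros-Oton and J. Serra, \emph{Regularity theory for general stable operators}, J. Differential Equations \textbf{260} (2016), 8675--8715.

\bibitem[Sz]{Sz} P. Sztonyk, \emph{Regularity of harmonic functions for anisotropic fractional Laplacians}, Math. Nachr. \textbf{283} (2010), 289--311.

\bibitem[Wi]{Wi} N. Wiener, \emph{Tauberian theorems}, Ann. of Math. (2) \textbf{33} (1932), 1--100.

\end{thebibliography}

\end{document}
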